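\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Drift Estimation from Noisy I.I.D. Paths]{Minimax Drift Estimation from Noisy I.I.D. Paths of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffusion processes; Nonparametric drift estimation; Measurement errors; Minimax rates; Nadaraya-Watson estimator.}

\begin{abstract}
We observe $N$ independent paths of a $d$-dimensional diffusion process, each at $n$ times and with additive measurement errors. This paper determines the minimax rate for a $\beta$-H\"older drift in uniform norm, logarithmic factors included, whenever $n$ is at least a power of $N$. The rate of continuous, error-free observation is attainable if and only if $n\gtrsim (N/\log N)^{4/(2\beta+d)}$. For smaller powers of $N$ the rate is $n^{-\beta/4}(\log N)^{-\beta/2}$, so that additional paths help only logarithmically. The upper bound is reached by an explicit Nadaraya-Watson type estimator which requires no knowledge of $\beta$, of the diffusion coefficient or of the error distribution.
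\end{abstract}
\maketitle
\noindent\textbf{MSC2020 subject classifications.} 62G05; 62M05; 62C20.

\section{Introduction}
Let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
X_t=X_0+\int_0^tb(X_v)dv+\int_0^t\sigma(X_v)dW_v,\qquad t\in[0,1],
\end{equation}
where $b$ and $\sigma$ are Lipschitz continuous and $W$ is a $d$-dimensional Brownian motion independent of $X_0$.

When independent copies $X^1,\dots,X^N$ of $X$ are available, $b$ can be estimated on a fixed time interval and without ergodicity. The nonparametric theory of this model covers projection estimators (Comte and Genon-Catalot \cite{CGC}, Denis et al. \cite{DDM}) and kernel estimators (Marie and Rosier \cite{MR}, Della Maestra and Hoffmann \cite{DMH}), and it leads to the rates of nonparametric regression. These works assume that the state is recorded exactly. In the applications which motivate the model, such as population pharmacokinetics (see Overgaard et al. \cite{OJTM}), it is not. The data are
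\begin{equation}\label{data}
Y_j^i=X_{t_j}^i+\varepsilon_j^i,\qquad t_j=j/n,\quad j=1,\dots,n,\quad i=1,\dots,N,
\end{equation}
where the errors $\varepsilon_j^i$ are i.i.d., centered and independent of the paths. How many measurements per path are then needed, and can more paths make up for too few measurements?

To state the answer, consider $\beta\ge1$ and set
\begin{equation}\label{rate}
\ell:=n^{-1/4},\qquad
h_N:=\left(\frac{\log N}{N}\right)^{\frac1{2\beta+d}},\qquad
h_{N,n}:=\begin{cases}h_N&\text{if }h_N\ge\ell,\\[3pt]
\dfrac{\ell}{\sqrt{1+\log(\ell/h_N)}}&\text{if }h_N<\ell.\end{cases}
\end{equation}
We prove that \emph{the minimax risk for a $\beta$-H\"older drift, in uniform norm on a cube, is of exact order $h_{N,n}^\beta$} when $N\le n^\gamma$, for any fixed $\gamma>0$ (Corollary \ref{minimax}). In particular:
\begin{itemize}
\item Discretization and errors leave the rate $h_N^\beta$ of continuous observation unchanged if and only if $n\gtrsim(N/\log N)^{4/(2\beta+d)}$.
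\item If $n\asymp N^\alpha$ with $0<\alpha<4/(2\beta+d)$, the rate is $n^{-\beta/4}(\log N)^{-\beta/2}$. Squaring the number of paths then changes the risk by a constant factor only.
\end{itemize}
The lower bound also holds for $N>n^\gamma$. For fixed $n$ it is of order $(\log N)^{-\beta/2}$, which is sharp for gradient drifts with $\sigma=I$ and standard Gaussian errors (Proposition \ref{sparse}).

The length $\ell$ is the accuracy with which the data locate a path. Over a time window of length $\delta$, the path moves by $\delta^{1/2}$ and the averaged error has size $(n\delta)^{-1/2}$. Both equal $\ell$ when $\delta=\ell^2$. So the result says that the smoothness of $b$ can be fully exploited down to the scale $\ell$, and that polynomially many paths improve this resolution by a factor $\sqrt{\log N}$ and no more.

Our estimator is a ratio $\widehat{bf}_h/\widehat f_h$ of two kernel sums, as in \cite{MR}, with three modifications. The observations are replaced by local averages, as in the pre-averaging method of Jacod et al. \cite{JLMPV}. Several averaging schemes are combined by Richardson extrapolation, an idea related to Zhang's multi-scale estimator \cite{Z} and to the SIMEX method of Cook and Stefanski \cite{CS}. Lastly, the kernel is a deconvolution kernel, as in Fan and Truong \cite{FT}. The difficulty specific to (\ref{data}) is that part of the blur to be removed is the motion of the path itself, whose law depends nonlinearly on the unknown coefficients. We show that extrapolation in two parameters removes this effect on the Taylor polynomial of $b$, while a Gaussian approximation is accurate enough on the Taylor remainder.

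Let us compare this result with the closest earlier work. Schmisser \cite{S} estimates the drift of one long, scalar, ergodic path by least squares on local averages of noisy data. The remainder terms due to the window and to the residual noise do not decrease with $\beta$. At the best window they are of order $\ell$, where we obtain $\ell^\beta$. For i.i.d. noisy paths, Mohammadi et al. \cite{MSP} obtain polynomial rates from a bounded number of randomly timed measurements, and Aue et al. \cite{AHO} establish minimax rates for sparsely sampled Gauss-Markov processes. In both papers the unknown coefficients are functions of time, and the dependence on the state is prescribed. Our lower bound shows how different the problem is when this dependence is unknown. For that case, Ganguly et al. \cite{GMZ} propose an EM algorithm, but we know of no earlier minimax result.

The exponent $1/4$ is familiar from parametric volatility estimation under noise (Gloter and Jacod \cite{GJ}). There it describes a standard deviation, which independent repetitions divide by $\sqrt N$. Here it describes a resolution limit. As usual in deconvolution, our lower bound uses oscillating alternatives. Since the likelihood is nonlinear in $b$, their effect has to be controlled at every order. For this we borrow the expansion of a cosine potential into a gas of charges (Edwards and Lenard \cite{EL}) and an energy inequality of Modica-Mortola type \cite{MM}.

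Section \ref{sec_prelim} gives the assumptions. Section \ref{sec_NW} defines the estimator and bounds its error at a fixed bandwidth, and Section \ref{sec_select} selects the bandwidth. Section \ref{sec_lower} contains the lower bound and the minimax rate. All proofs are in Appendix \ref{sec_proofs}.

\medskip\noindent\textbf{Notations and basic definitions:}
\begin{itemize}
\item $Q\subset\R^d$ is a closed cube, $Q_1$ is its open $1$-neighborhood, and $\|g\|_Q:=\sup_Q|g|$. The norm $|.|$ is Euclidean, for vectors and matrices, and $y^{\otimes2}:=yy^*$.
\item For $s=k+\alpha$ with $k\in\mathbb N$ and $\alpha\in(0,1]$, the norm $\|g\|_{C^s(O)}$ is the largest of the uniform norms on $O$ of the derivatives of order at most $k$ and of the $\alpha$-H\"older constants of those of order $k$.
\item $\|.\|_p$ is the $\mathbb L^p$-norm of a random variable.
\item $C$ and $c$ are positive constants which may change from line to line. They never depend on $N$, $n$, the bandwidth, the point $x\in Q$ or the particular model in the class under consideration.
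\end{itemize}

\section{Preliminaries: assumptions and examples}\label{sec_prelim}
Fix $\beta\ge1$ and $L\ge1$. The first two assumptions are of the same kind as in \cite{MR}.

\begin{assumption}\label{A1}
The functions $b$ and $\sigma$ are $L$-Lipschitz on $\R^d$, $\|b\|_{C^\beta(Q_1)}\le L$ and $\|\sigma\|_{C^\beta(Q_1)}\le L$.
\end{assumption}

\begin{assumption}\label{A2}
For every $t\in[1/4,1/2]$, $X_t$ has a density $p_t$ such that
\[
p_t(z)\le Le^{-|z|/L}\ \ (z\in\R^d),\qquad \inf_Qp_t\ge1/L,\qquad \|p_t\|_{C^{\beta-1/2}(Q_1)}\le L.
\]
\end{assumption}

\begin{assumption}\label{A3}
The errors are centered and $\E(e^{|\varepsilon|/L})\le2$.
\end{assumption}

\noindent
Let $\Theta(\beta,L)$ be the set of all drifts, diffusion coefficients, initial laws and error laws which together satisfy these assumptions. All four are unknown. Put $a:=\sigma\sigma^*$, and let $\Sigma$ be the covariance matrix of the errors. For $x\in Q$, both $a(x)$ and $\Sigma$ belong to the convex set $\mathcal S$ of positive semidefinite matrices of norm at most $2L^2$.

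\medskip\noindent\textbf{Examples.} Let $X_0$ be deterministic or Gaussian.
\begin{enumerate}
\item Assume that $b$ and $\sigma$ are Lipschitz, that they are $C^\beta$ near the closure of $Q_1$, and that $a$ is bounded and uniformly elliptic. The drift may be unbounded. By Menozzi et al. \cite[Theorem 1.2]{MPZ}, for $t\le1$ the transition density satisfies
\begin{equation}\label{heat}
ct^{-d/2}e^{-C|\theta_t(x)-y|^2/t}\le P_t(x,y)\le Ct^{-d/2}e^{-c|\theta_t(x)-y|^2/t}
\end{equation}
and $|\nabla_xP_t(x,y)|\le Ct^{-(d+1)/2}$, where $\theta$ is the flow of $b$. Together with interior regularity for the Fokker-Planck equation in divergence form (see Lieberman \cite{L}), this gives Assumption \ref{A2} for $L$ large enough.
\item The proofs only use the case $\sigma=I$, $\|b\|_{C^\beta(\R^d)}\le1$, where the regularity can be checked directly. Let $\mathsf H$ be the heat semigroup and $\mathcal C^s:=B^s_{\infty,\infty}$ the H\"older-Zygmund space. Schauder's estimate
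\[
\Big\|\int_s^t\mathsf H_{t-v}F_vdv\Big\|_{\mathcal C^{\alpha+2}}\le C\sup_v\|F_v\|_{\mathcal C^\alpha}
\]
holds for every $\alpha\in\R$ (see \cite[Chapter 2]{BCD}). Start from (\ref{heat}) and apply it repeatedly to
$P_t=\mathsf H_{t-s}P_s-\int_s^t\mathsf H_{t-v}\operatorname{div}(bP_v)dv$.
This bounds $P_t(x,.)$, and hence $p_t$, in $\mathcal C^{\beta+1}$, uniformly in $x$ and $b$, for $t$ away from $0$.
\end{enumerate}

\section{Risk bound on the extrapolated Nadaraya-Watson estimator}\label{sec_NW}
Fix an integer $q\ge\beta+1+d/2$ and an even function $\Psi\in C^\infty(\R^d)$, supported in the unit ball and equal to $1$ near $0$. In this section and the next one, the constants depend only on $d$, $Q$, $L$, $q$ and $\Psi$, and $N$ and $n$ are larger than such a constant.

Let $m_0:=\lceil\sqrt n\rceil$. Each pair $(r,s)\in\{1,\dots,q\}^2$ defines an averaging scheme, with $m:=sm_0$ points spread over a window of length $\delta:=rm/n$:
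\[
U_j^i(r,s):=\frac1m\sum_{k=0}^{m-1}Y^i_{j+kr},\qquad
D_j^i(r,s):=\frac{U^i_{j+2rm}(r,s)-U^i_{j+rm}(r,s)}{\delta}.
\]
Note that $\delta\asymp1/m\asymp\ell^2$. The index $j$ runs over the set $\mathcal J$ of multiples of $3q^2m_0$ in $[n/4,n/2]$, so that $|\mathcal J|\asymp\ell^{-2}$. The extrapolation weights are the solutions of the Vandermonde systems
\begin{equation}\label{weights}
\sum_{r=1}^q\lambda_rr^k=\sum_{s=1}^q\mu_ss^{-k}=\mathbf 1_{k=0},\qquad k=0,\dots,q-1.
\end{equation}
Consider $A,S\in\mathcal S$, which stand for rough guesses of $a(x)$ and $\Sigma$. For $h\in(0,1]$, define
\[
\phi(v):=e^{-v/3}\Big(\frac{1-e^{-v}}{v}\Big)^2,\qquad
\varphi_{r,s}(\xi):=e^{-\xi^*S\xi/(2m)}\,\phi\Big(\frac{\delta\,\xi^*A\xi}{2}\Big),
\]
\[
K_h^{r,s}(y):=\frac1{(2\pi)^d}\int e^{\mathrm i\xi\cdot y}\frac{\Psi(h\xi)}{\varphi_{r,s}(\xi)}d\xi,
\]
with $\phi(0)=1$, and then
\begin{align*}
\widehat f_h(x)&:=\frac1{N|\mathcal J|}\sum_{i=1}^N\sum_{j\in\mathcal J}\sum_{r,s=1}^q\lambda_r\mu_sK_h^{r,s}(U_j^i(r,s)-x),\\
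\widehat{bf}_h(x)&:=\frac1{N|\mathcal J|}\sum_{i=1}^N\sum_{j\in\mathcal J}\sum_{r,s=1}^q\lambda_r\mu_sK_h^{r,s}(U_j^i(r,s)-x)D_j^i(r,s).
\end{align*}
The estimator $\widehat b_h(x)$ is the projection of $\widehat{bf}_h(x)/\widehat f_h(x)$ on the centered ball of radius $L$, and is $0$ if $\widehat f_h(x)=0$. In the sequel,
\[
f:=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}p_{t_j},\qquad H:=h\vee\ell,\qquad
\kappa:=7q^2L^2,\qquad \Lambda_h:=e^{\kappa\ell^2/h^2},
\]
\[
\eta:=|A-a(x)|+|S-\Sigma|,\qquad \widehat R_h(x):=\widehat{bf}_h(x)-b(x)\widehat f_h(x).
\]
The next two propositions control the bias and the stochastic error.

\begin{proposition}\label{bias}
Under Assumptions \ref{A1}--\ref{A3}, for every $x\in Q$ and $h\in(0,1]$,
\[
|\E(\widehat f_h(x))-f(x)|\le C\Lambda_hH^{1/2}
\quad\text{and}\quad
|\E(\widehat R_h(x))|\le C\big[h^\beta+\Lambda_hH^\beta(H^{1/2}+\eta)\big].
\]
\end{proposition}

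\begin{proposition}\label{deviation}
Under Assumptions \ref{A1}--\ref{A3}, there is a constant $\mathfrak c_{\ref{deviation}}$ such that, for every $x\in Q$ and $h\in[N^{-1/(d+2)},1]$, with probability at least $1-CN^{-d-2}$,
\[
|\widehat f_h(x)-\E(\widehat f_h(x))|+|\widehat R_h(x)-\E(\widehat R_h(x))|
\le\mathfrak c_{\ref{deviation}}\Lambda_h\sqrt{\frac{\log N}{Nh^d}}.
\]
\end{proposition}

\noindent
The factor $\Lambda_h$ is the price of deconvolution. It is bounded for $h\ge\ell$, and is at most $\ell^{-1/4}$ for
\[
h\ge h_{\min}:=N^{-1/(d+2)}\vee4\ell\sqrt{\kappa/\log n}.
\]
This leads to the following bound on the ratio.

\begin{theorem}\label{fixed}
Under Assumptions \ref{A1}--\ref{A3}, consider $x\in Q$ and $h\in[h_{\min},1]$. If $h<\ell$, assume that $\eta$ is at most a constant times $\ell^{1/2}$. Then, with probability at least $1-CN^{-d-2}$,
\[
|\widehat b_h(x)-b(x)|\le Ch^\beta+\mathfrak v(h)
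\quad\text{with}\quad
\mathfrak v(h):=8L^2\mathfrak c_{\ref{deviation}}\Lambda_h\sqrt{\frac{\log N}{Nh^d}}.
\]
\end{theorem}

\begin{remark}
For $h\ge\ell$ one may take $A=S=0$, so that $K_h^{r,s}$ is an ordinary kernel. With $h=h_N\vee\ell$, the error is then of order $h_N^\beta+n^{-\beta/4}$, and no nuisance parameter is estimated. Deconvolution serves only to gain the logarithmic factor in (\ref{rate}).
\end{remark}

\section{Bandwidth selection}\label{sec_select}
The sample is cut into two halves. The first one provides $A$ and $S$, and the second one is used in $\widehat b_h$. Since $h_{2N,n}\asymp h_{N,n}$, we may let $N$ denote the size of each half.

\subsection{Pilot estimators}
Take $r=s=1$, $j=\min\mathcal J$ and $H_0:=\ell\vee N^{-1/(d+2)}$, and put $\omega_i(x):=H_0^{-d}\exp(-|U_j^i-x|^2/H_0^2)$. Let $\widehat S$ and $\widehat A(x)$ be the projections on $\mathcal S$ of
\[
\frac1{2N}\sum_{i=1}^N(Y_{j+1}^i-Y_j^i)^{\otimes2}
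\qquad\text{and}\qquad
\frac32\left[\frac{\sum_i\omega_i(x)\,\delta(D_j^i)^{\otimes2}}{\sum_i\omega_i(x)}-2\widehat S\right]
\]
respectively.

\begin{proposition}\label{pilot}
Under Assumptions \ref{A1}--\ref{A3}, for every $x\in Q$, with probability at least $1-CN^{-d-2}$,
\[
|\widehat A(x)-a(x)|+|\widehat S-\Sigma|\le CH_0^{1/2}.
\]
\end{proposition}

\subsection{The adaptive estimator}
We use a rule of Goldenshluger-Lepski type \cite{GL}. Let $\mathcal H:=\{2^{-k}:k\in\mathbb N\}\cap[h_{\min},1]$. For $x$ in a grid of $Q$ with mesh $1/N$, compute $\widehat b_h(x)$ with $A=\widehat A(x)$ and $S=\widehat S$, and choose
\[
\widehat h(x)\in\arg\min_{h\in\mathcal H}\{\widehat B(h)+2\mathfrak v(h)\},\qquad
\widehat B(h):=\max_{h'\in\mathcal H,\,h'\le h}\big(|\widehat b_h(x)-\widehat b_{h'}(x)|-2\mathfrak v(h')\big)_+.
\]
Set $\widehat b(x):=\widehat b_{\widehat h(x)}(x)$ on the grid, and extend $\widehat b$ to $Q$ by its value at a nearest grid point. This estimator does not depend on $\beta$.

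\begin{theorem}\label{upper}
For every $\beta\in[1,q-1-d/2]$,
\[
\sup_{\Theta(\beta,L)}\E(\|\widehat b-b\|_Q)\le C\Big(h_{N,n}\vee\frac{\ell}{\sqrt{\log n}}\Big)^\beta.
\]
\end{theorem}

\section{Lower bound and minimax rate}\label{sec_lower}
The lower bound holds even when everything but the drift is known. Let $\mathcal B:=\{b:\|b\|_{C^\beta(\R^d)}\le1\}$ with $\beta\ge1$. The infima below are taken over all estimators based on the data (\ref{data}).

\begin{theorem}\label{lower}
Assume that $\sigma=I$ and that the errors are $\mathcal N(0,I)$. There are $c,N_0>0$ such that
\[
\inf_{\widetilde b}\sup_{b\in\mathcal B}\E(\|\widetilde b-b\|_Q)\ge c\,h_{N,n}^\beta
\]
in each of the following cases:
\begin{enumerate}
\item $X_0\sim\mathcal N(0,I)$, $N\ge N_0$ and $n\ge1$;
\item $X_0=x_0$ and $N_0\le N\le n^\gamma$. Here $x_0\in\R^d$ and $\gamma>0$ are arbitrary, and $c,N_0$ may depend on them.
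\end{enumerate}
\end{theorem}

\noindent
By Example (2), these models belong to $\Theta(\beta,L)$ for $L$ large enough. Moreover, $N\le n^\gamma$ implies $\ell/\sqrt{\log n}\le Ch_{N,n}$. So Theorems \ref{upper} and \ref{lower} give the main result.

\begin{corollary}\label{minimax}
Consider $\beta\ge1$, $\gamma>0$ and $L$ large enough. Uniformly in $N_0\le N\le n^\gamma$,
\[
\inf_{\widetilde b}\sup_{\Theta(\beta,L)}\E(\|\widetilde b-b\|_Q)\asymp h_{N,n}^\beta,
\]
and the adaptive estimator $\widehat b$ attains this rate as soon as $q\ge\beta+1+d/2$.
\end{corollary}

\begin{remark}
Let us explain informally the choice of alternatives. A drift oscillating at a wavelength $h\ll\ell$ has an exponentially small first order effect on the data. At second order it lowers the effective diffusivity by a polynomial amount, so with many paths it can be told apart from $b=0$. What remains hidden is its phase, and we therefore compare $b$ with $-b$. Lemma \ref{charges} shows that every term of the likelihood which depends on the phase is exponentially small, whatever its order.
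\end{remark}

\noindent
Finally, Theorem \ref{lower}.(1) is also sharp at the other end of the range. Let $\mathcal B_\nabla$ be the set of gradient fields in $\mathcal B$. If $d=1$, then $\mathcal B_\nabla=\mathcal B$.

\begin{proposition}\label{sparse}
In the setting of Theorem \ref{lower}.(1), for every fixed $n\ge2$, as $N\to\infty$,
\[
\inf_{\widetilde b}\sup_{b\in\mathcal B_\nabla}\E(\|\widetilde b-b\|_Q)\asymp(\log N)^{-\beta/2}\asymp h_{N,n}^\beta.
\]
\end{proposition}

\section{Concluding remarks}
With measurement errors, the two sample sizes play separate roles. The number of paths sets the usual statistical bandwidth $h_N$, the number of measurements sets the resolution $n^{-1/4}$, and up to a logarithmic factor the larger of these two lengths determines the risk. In particular, a sparse design cannot be repaired by recruiting polynomially more individuals. On the other hand, few measurements suffice for smooth drifts, since the exponent $4/(2\beta+d)$ tends to $0$ as $\beta$ grows.

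Some questions are left open. When $n$ grows more slowly than every power of $N$, Theorems \ref{upper} and \ref{lower} differ by a factor of order $(\log N/\log n)^{\beta/2}$, and Proposition \ref{sparse} closes this gap only for fixed $n$ and in a submodel. The lower bound uses Gaussian errors, and it does not exclude faster rates for a known error law with a slowly decaying characteristic function. Lastly, the threshold $\mathfrak v$ depends on $L$ and the weights (\ref{weights}) grow with $q$. We have not studied their calibration in finite samples.

\begin{thebibliography}{99}
\bibitem{AHO} A. Aue, S. H\"ormann and M. Ofner. Inference for sparsely sampled Gauss-Markov processes under outcome-dependent dropout. arXiv:2609.23617, 2026.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations.} Springer, 2011.
\bibitem{CGC} F. Comte and V. Genon-Catalot. Nonparametric drift estimation for i.i.d. paths of stochastic differential equations. \emph{Ann. Statist.} 48, 2020.
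\bibitem{CS} J. R. Cook and L. A. Stefanski. Simulation-extrapolation estimation in parametric measurement error models. \emph{J. Amer. Statist. Assoc.} 89, 1994.
\bibitem{DMH} L. Della Maestra and M. Hoffmann. Nonparametric estimation for interacting particle systems: McKean-Vlasov models. \emph{Probab. Theory Related Fields} 182, 2022.
\bibitem{DDM} C. Denis, C. Dion-Blanc and M. Martinez. A ridge estimator of the drift from discrete repeated observations of the solution of a stochastic differential equation. \emph{Bernoulli} 27, 2021.
\bibitem{EL} S. F. Edwards and A. Lenard. Exact statistical mechanics of a one-dimensional system with Coulomb forces II. \emph{J. Math. Phys.} 3, 1962.
\bibitem{FT} J. Fan and Y. K. Truong. Nonparametric regression with errors in variables. \emph{Ann. Statist.} 21, 1993.
\bibitem{GMZ} A. Ganguly, R. Mitra and J. Zhou. Nonparametric learning of stochastic differential equations from sparse and noisy data. arXiv:2508.11597, 2025.
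\bibitem{GJ} A. Gloter and J. Jacod. Diffusions with measurement errors I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 2001.
\bibitem{GL} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 2011.
\bibitem{JLMPV} J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{K} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press, 1990.
\bibitem{L} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations.} World Scientific, 1996.
\bibitem{MR} N. Marie and A. Rosier. Nadaraya-Watson estimator for i.i.d. paths of diffusion processes. \emph{Scand. J. Stat.} 50, 2023 (arXiv:2105.06884).
\bibitem{MPZ} S. Menozzi, A. Pesce and X. Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272, 2021.
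\bibitem{MM} L. Modica and S. Mortola. Un esempio di $\Gamma$-convergenza. \emph{Boll. Un. Mat. Ital. B} 14, 1977.
\bibitem{MSP} N. Mohammadi, L. V. Santoro and V. M. Panaretos. Nonparametric estimation for SDE with sparsely sampled paths: an FDA perspective. \emph{Stochastic Process. Appl.} 167, 2024.
\bibitem{N} S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7, 1979.
\bibitem{OJTM} R. Overgaard, N. Jonsson, C. Torn{\o}e and H. Madsen. Non-linear mixed-effects models with stochastic differential equations: implementation of an estimation algorithm. \emph{J. Pharmacokinet. Pharmacodyn.} 32, 2005.
\bibitem{S} E. Schmisser. Non-parametric drift estimation for diffusions from noisy data. \emph{Statist. Decisions} 28, 2011.
\bibitem{Tr} H. Triebel. \emph{Theory of Function Spaces.} Birkh\"auser, 1983.
\bibitem{T} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation.} Springer, 2009.
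\bibitem{Z} L. Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli} 12, 2006.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec_proofs}

\subsection{Proof of Proposition \ref{bias}}\label{proof_bias}
It suffices to treat one path and one index $j\in\mathcal J$. Put $t:=t_j$. Until Step 4 the pair $(r,s)$ is fixed, and we write $K$, $\varphi$, $U$ and $D$ without indices.

Let $V_1,V_2$ be independent uniform variables on $[0,1]$, independent of everything else, and let
\[
\tau:=1+\lfloor mV_1\rfloor/m+V_2\in[1,3].
\]
For a path $y$, put $\overline y:=m^{-1}\sum_{k=0}^{m-1}y_{k\delta/m}$. Let $\overline\varepsilon$ be the mean of the $m$ errors in $U$, and define
\[
\zeta:=\sigma(x)(\overline W-W_{\delta\tau})+\overline\varepsilon,\qquad
w(y):=H^{-d}(1+|y|/H)^{-q-d-1},\qquad H_z:=H+|z-x|.
\]
Finally, $K^0$ is the kernel with Fourier transform $\Psi(h\xi)$. We use two lemmas, proved at the end of this subsection.

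\begin{lemma}\label{kernel}
For every $y\in\R^d$,
\[
|K(y)|+H|\nabla K(y)|\le C\Lambda_hw(y)
\quad\text{and}\quad
|\E(K(y+\zeta))-K^0(y)|\le C\Lambda_h(\eta+\ell)w(y).
\]
\end{lemma}

\begin{lemma}\label{local}
Let $\Upsilon(z)$ and $F(z)$, $z\in\R^d$, be random variables such that, for some $\alpha>0$ and every $p\ge1$,
\[
\|\Upsilon(z)-z\|_p\le C_p\ell(1+|z|)\quad\text{and}\quad\|F(z)\|_p\le C_p\alpha(H_z/H)^q.
\]
Then, for every $p\ge1$,
\[
\int\E(|w(\Upsilon(z)-x)F(z)|^p)p_t(z)dz\le C'_p\alpha^pH^{d-dp}.
\]
If $\|\Upsilon(z)-z\|_p\le C_p\ell$ for every $p$, the same bound holds without the factor $p_t(z)$.
\end{lemma}

\subsubsection{Steps of the proof}
\textbf{Step 1.} This step splits the drift into a smooth part and a small part. Let $\widetilde b$, $\widetilde\sigma$ and $\widetilde p_t$ be the Taylor polynomials at $x$ of $b$, $\sigma$ and $p_t$, of the orders given by their H\"older classes, multiplied by $\chi(.-x)$. Here $\chi$ is a fixed smooth function, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Each derivative of these three functions is bounded by a constant. Put
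\[
b_1:=\widetilde b-b(x)\quad\text{and}\quad b_2:=b-\widetilde b.
\]
Then $b_1$ is smooth and Lipschitz, with $b_1(x)=0$. Since $\beta\ge1$, Assumptions \ref{A1} and \ref{A2} give, on the whole of $\R^d$,
\begin{equation}\label{taylor}
\begin{gathered}
|b_2(y)|+|(\sigma-\widetilde\sigma)(y)|\le C|y-x|^\beta,\qquad |\nabla b_2(y)|\le C|y-x|^{\beta-1}\ \text{a.e.},\\
|p_t(y)-p_t(x)|\le C|y-x|^{1/2},\qquad |(p_t-\widetilde p_t)(y)|\le C|y-x|^{\beta-1/2}.
\end{gathered}
\end{equation}
Let $X^z$ and $\widetilde X^z$ be the solutions started at $z$, driven by $W$, with coefficients $(b,\sigma)$ and $(\widetilde b,\widetilde\sigma)$, and let $\check X^z:=z+\sigma(x)W$. On $[0,3\delta]$, the distance to $z$ in $\mathbb L^p$ is at most $C_p\ell(1+|z|)$ for $X^z$, and at most $C_p\ell$ for the two other processes. So all three are within $C_pH_z$ of $x$. By the Burkholder-Davis-Gundy inequality, (\ref{taylor}) and Gronwall's lemma,
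\begin{equation}\label{coupling}
\|X_v^z-\check X_v^z\|_p\le C_p\ell H_z,\qquad
\|X_v^z-\widetilde X_v^z\|_p\le C_p\ell H_z^\beta,\qquad v\le3\delta.
\end{equation}
Put $U^z:=\overline{X^z}+\overline\varepsilon$, and define $\widetilde U^z$ and $\check U^z$ in the same way.

By Equation (\ref{sde}), $D=B+M$, where $B$ is the average over $\tau$ of $b(X_{t+\delta\tau})$, and $M$ is made of stochastic integrals over $[t+\delta,t+3\delta]$ and of errors with index at least $j+rm$. Since $U$ involves only earlier times and errors, $\E(K(U-x)M)=0$. By the Markov property,
\[
\E[K(U-x)(D-b(x))]=R_1+R_2,\qquad
R_k:=\int\E[K(U^z-x)b_k(X^z_{\delta\tau})]p_t(z)dz.
\]

\noindent\textbf{Step 2.} This step deals with $R_2$ and with the denominator. By (\ref{taylor}) and (\ref{coupling}), the variables
\[
H^{-1}|U^z-\check U^z|\,|b_2(X^z_{\delta\tau})|\quad\text{and}\quad|b_2(X^z_{\delta\tau})-b_2(\check X^z_{\delta\tau})|
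\]
satisfy the condition of Lemma \ref{local} with $\alpha=H^{\beta+1}$. Apply the mean value formula to $K$, then Lemmas \ref{kernel} and \ref{local}. Replacing $(U^z,X^z)$ by $(\check U^z,\check X^z)$ in $R_2$ costs at most $C\Lambda_hH^{\beta+1}$. Replacing next $p_t(z)$ by $p_t(x)$ costs at most $C\Lambda_hH^{\beta+1/2}$. After the change of variable $y=z+\sigma(x)W_{\delta\tau}$, what remains is
\[
p_t(x)\int b_2(y)\E(K(y-x+\zeta))dy.
\]
Since $\int|y|^\beta|K^0(y)|dy\le Ch^\beta$, the second part of Lemma \ref{kernel} gives
\begin{equation}\label{rough}
|R_2|\le C[h^\beta+\Lambda_hH^\beta(H^{1/2}+\eta)].
\end{equation}
The same two replacements, with $1$ instead of $b_2$, give $|\E(K(U-x))-p_t(x)|\le C\Lambda_hH^{1/2}$, because $\int K=1$. As $\sum_{r,s}\lambda_r\mu_s=1$, this proves the first claim.

\medskip\noindent\textbf{Step 3.} This step reduces $R_1$ to a model with smooth coefficients. The variables
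\[
H^{-1}|U^z-\widetilde U^z|\,|b_1(X^z_{\delta\tau})|\quad\text{and}\quad|b_1(X^z_{\delta\tau})-b_1(\widetilde X^z_{\delta\tau})|
\]
satisfy the condition of Lemma \ref{local} with $\alpha=H^{\beta+1}$, and $|b_1(\widetilde X^z_{\delta\tau})(p_t-\widetilde p_t)(z)|$ satisfies it with $\alpha=H^{\beta+1/2}$. Hence
\begin{equation}\label{smooth}
|R_1-\widetilde R_{r,s}|\le C\Lambda_hH^{\beta+1/2},\qquad
\widetilde R_{r,s}:=\int\E[K(\widetilde U^z-x)b_1(\widetilde X^z_{\delta\tau})]\widetilde p_t(z)dz.
\end{equation}
For $\epsilon\in[-1,1]$, let $Z=Z^{\epsilon,z}$ solve
\[
dZ_v=\epsilon^2\widetilde b(Z_v)dv+\epsilon\widetilde\sigma(Z_v)dW_v,\qquad Z_0=z,\quad v\in[0,3].
\]
For $\epsilon=\sqrt\delta$, it has the law of $(\widetilde X^z_{\delta v})_{v\le3}$. Viewing $\epsilon$ as an extra coordinate, the theorem on smooth stochastic flows (Kunita \cite[Section 4.6]{K}) shows that $Z-z$ is smooth in $(\epsilon,z)$, and that each of its derivatives has uniformly bounded moments of every order. Since $Z-z$ vanishes at $\epsilon=0$,
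\begin{equation}\label{flow}
\|\partial_z^k(Z_v-z)\|_p\le C_{k,p}|\epsilon|
\end{equation}
for every multi-index $k$. Define
\[
G_m(\epsilon,z,\xi):=\frac{\E\big[\exp\big(\mathrm i\xi\cdot m^{-1}\sum_{k=0}^{m-1}(Z_{k/m}-z)\big)b_1(Z_\tau)\big]}{\phi(\epsilon^2\xi^*A\xi/2)},
\]
\[
\nu_m(\xi):=e^{\xi^*S\xi/(2m)}\big[\E(e^{\mathrm i\xi\cdot\varepsilon/m})\big]^m,\qquad
\Gamma(z,\xi):=\sum_{r,s}\lambda_r\mu_s\nu_m(\xi)G_m(\sqrt\delta,z,\xi).
\]
By the definition of the kernels,
\begin{equation}\label{fourier}
\sum_{r,s}\lambda_r\mu_s\widetilde R_{r,s}
=\frac1{(2\pi)^d}\int\Psi(h\xi)\int e^{\mathrm i\xi\cdot(z-x)}\widetilde p_t(z)\Gamma(z,\xi)dz\,d\xi.
\end{equation}

\noindent\textbf{Step 4.} Let us show that replacing $\Gamma(z,\xi)$ by $b_1(z)$ in (\ref{fourier}) costs at most $C\Lambda_h\ell^{\beta+1}$.
\begin{itemize}
\item \emph{Frequencies $\ell^{-1/2}<|\xi|\le1/h$.} By (\ref{flow}), and by (\ref{inverse}) below,
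\[
|\partial_z^k\Gamma(z,\xi)|\le C_k(1+\ell/h)^{|k|}\max_{r,s}\varphi_{r,s}(\xi)^{-1}\le C_k\Lambda_h.
\]
Since $\widetilde p_t$ is smooth with compact support, integration by parts bounds the inner integral in (\ref{fourier}) by $C_k\Lambda_h|\xi|^{-k}$ for every integer $k$. The same holds with $b_1$ instead of $\Gamma$. For $k$ large, these frequencies contribute at most $C\Lambda_h\ell^q$.

\item \emph{Frequencies $|\xi|\le\ell^{-1/2}$.} Fix $s$, and hence $m$. The function $\epsilon\mapsto G_m(\epsilon,z,\xi)$ is even, because $-W$ is a Brownian motion, and it equals $b_1(z)$ at $0$. For $|\epsilon|\le C\ell$, its derivative of order $2q$ is bounded by $C(1+|\xi|)^{2q}$, uniformly in $m$. So, up to an error $C\ell^q$, $G_m(\sqrt\delta,z,\xi)$ is a polynomial of degree at most $q-1$ in $\delta=rm/n$, with constant term $b_1(z)$. By (\ref{weights}),
\[
\Big|\sum_r\lambda_rG_m(\sqrt\delta,z,\xi)-b_1(z)\Big|\le C\ell^q.
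\]
Next, by Assumption \ref{A3}, $\psi(\omega):=\log\E(e^{\mathrm i\omega\cdot\varepsilon})$ is holomorphic on a fixed neighborhood of $0$ in $\mathbb C^d$, with $|\psi(\omega)|\le C|\omega|^2$. Thus
\[
y\longmapsto\exp\big(y\,\xi^*S\xi/2+y^{-1}\psi(y\xi)\big)
\]
is holomorphic and bounded by $C$ on the disc $|y|\le c\ell$. It equals $1$ at $0$, and $\nu_m(\xi)$ at $y=1/(sm_0)\le\ell^2$. Cauchy's estimates and (\ref{weights}) give $|\sum_s\mu_s\nu_m(\xi)-1|\le C\ell^q$. Therefore $|\Gamma(z,\xi)-b_1(z)|\le C\ell^q$, and these frequencies contribute at most $C\ell^{q-d/2}\le C\ell^{\beta+1}$.
\end{itemize}
After the replacement, (\ref{fourier}) equals $K^0*(\widetilde p_tb_1)(x)$. This is at most $Ch^\beta$ in norm, because $\widetilde p_tb_1$ is smooth and vanishes at $x$, and all moments of $K^0$ of positive order are zero. With (\ref{rough}) and (\ref{smooth}), the second claim follows. \qed

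\subsubsection{Proof of Lemma \ref{kernel}}
Since $\phi(v)=\E(e^{-v(1/3+V_1+V_2)})$, $\varphi$ is the characteristic function of a variable $\zeta'$ which, given $(V_1,V_2)$, is centered Gaussian with covariance $\delta(1/3+V_1+V_2)A+S/m$. As $\delta\le2q^2\ell^2$ and $1/m\le\ell^2$, we have $1/\varphi(\xi)\le\exp(6q^2L^2\ell^2|\xi|^2)$. So, with $\rho:=H/h\ge1$,
\begin{equation}\label{inverse}
\rho^k/\varphi(\xi)\le C_k\Lambda_h\qquad\text{for }|\xi|\le1/h\text{ and }k\in\mathbb N.
\end{equation}
Put $\xi=\omega/H$, so that $|\omega|\le\rho$ on the support of $\Psi(h\xi)$. The conditional covariance of $\zeta'/H$ is bounded. Hence $|\partial_\omega^k\varphi|\le C_k\rho^{|k|}\varphi$, and then $|\partial_\omega^k(1/\varphi)|\le C_k\rho^{|k|}/\varphi$. The first claim follows by integrating by parts in $\omega$ and using (\ref{inverse}).

Let $\varphi^\circ$ be the characteristic function of $\zeta$. The function in the second claim has Fourier transform $\Psi(h\xi)(\varphi^\circ-\varphi)(\xi)/\varphi(\xi)$, and
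\[
\partial_\omega^k[(\varphi^\circ-\varphi)(\omega/H)]=\E(F(\zeta/H))-\E(F(\zeta'/H)),\qquad F(y):=(\mathrm iy)^ke^{\mathrm i\omega\cdot y}.
\]
Replace the $m$ errors in $\zeta$ one at a time by $\mathcal N(0,\Sigma)$ variables. By a third order Taylor expansion (Lindeberg's method), this costs at most $C_k\rho^3m(mH)^{-3}\le C_k\rho^3\ell$. Given $(V_1,V_2)$, the resulting variable is centered Gaussian with covariance
\[
\delta(c_m+\tau-1)a(x)+\Sigma/m,\qquad c_m:=m^{-3}\textstyle\sum_{k=1}^mk^2=1/3+O(1/m).
\]
This differs from the conditional covariance of $\zeta'$ by at most $CH^2(\eta+\ell^2)$. Interpolating between the two covariances costs at most $C_k\rho^2(\eta+\ell^2)$. We conclude by integration by parts, as before. \qed

\subsubsection{Proof of Lemma \ref{local}}
Put $k_0:=q+d+1$. We have
\[
w(\Upsilon(z)-x)\le w(z-x)(1+|\Upsilon(z)-z|/H)^{k_0}.
\]
Since $\ell\le H$, the Cauchy-Schwarz inequality gives
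\[
\|w(\Upsilon(z)-x)F(z)\|_p\le C_p\alpha H^{-d}(H_z/H)^{-d-1}(1+|z|)^{k_0}.
\]
By Assumption \ref{A2}, $(1+|z|)^{pk_0}p_t(z)$ is bounded, and it remains to integrate in $z$. Under the stronger condition on $\Upsilon$, the factor $(1+|z|)^{k_0}$ is absent. \qed

\subsection{Proof of Proposition \ref{deviation}}
Fix $(r,s)$ and write $D_j=B_j+M_j$ as in Step 1 above. Given $X_{t_j}=z$, the variables $B_j$ and $\ell M_j$ are bounded by $C_p(1+|z|)\le C_pH_z/H$ in $\mathbb L^p$. By Lemmas \ref{kernel} and \ref{local},
\[
\|K(U_j-x)(1+|B_j|+\ell|M_j|)\|_p\le C_p\Lambda_hh^{-d+d/p}.
\]
The windows are disjoint, so $(K(U_j-x)M_j)_{j\in\mathcal J}$ is a martingale difference sequence. Apply Burkholder's inequality to it and Minkowski's inequality to the other terms, and recall that $|\mathcal J|^{-1/2}\le C\ell$. If $Z$ is the contribution of one path to $N\widehat f_h(x)$, or to a coordinate of $N\widehat R_h(x)$, we get
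\begin{equation}\label{moments}
\|Z\|_p\le C_p\Lambda_hh^{-d+d/p},\qquad p\ge2.
\end{equation}
The Fuk-Nagaev inequality \cite[Corollary 1.8]{N} states that, for centered i.i.d. variables and $p\ge2$,
\[
\mathbb P\Big(\Big|\sum_{i=1}^NZ_i\Big|\ge y\Big)\le\frac{C_pN\|Z_1\|_p^p}{y^p}+2\exp\Big(-\frac{c_py^2}{N\|Z_1\|_2^2}\Big).
\]
Take $p=(d+2)(d+3)$ and $y=C_0\Lambda_h(Nh^{-d}\log N)^{1/2}$. Since $Nh^d\ge N^{2/(d+2)}$, the first term is at most $CN(Nh^d)^{-p/2}\le CN^{-d-2}$. So is the second one for $C_0$ large enough. \qed

\subsection{Proof of Theorem \ref{fixed}}
If $h\ge\ell$, then $\Lambda_h$ and $\eta$ are bounded. If $h<\ell$, then $\Lambda_h\le\ell^{-1/4}$, $\eta\le C\ell^{1/2}$ and $\ell\le Ch\sqrt{\log n}$. In both cases, Proposition \ref{bias} gives
\[
|\E(\widehat f_h(x))-f(x)|\le CH^{1/4}\quad\text{and}\quad|\E(\widehat R_h(x))|\le Ch^\beta.
\]
Let us work on the event of Proposition \ref{deviation}. If $\widehat f_h(x)\ge1/(2L)$, then $|\widehat b_h(x)-b(x)|\le2L|\widehat R_h(x)|$ and the claim follows. Otherwise, since $f(x)\ge1/L$, either the stochastic error or the bias of $\widehat f_h(x)$ exceeds $1/(4L)$. In the first case, $\mathfrak v(h)\ge2L$. In the second one, $H\ge c$, and then $h\ge c$ because $h\ge h_{\min}$. In both cases the claim follows from $|\widehat b_h(x)-b(x)|\le2L$. \qed

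\subsection{Proof of Proposition \ref{pilot}}
Before projection, $\widehat S$ is a mean of i.i.d. variables with bounded moments and expectation $\Sigma+O(1/n)$. By the Fuk-Nagaev inequality, $|\widehat S-\Sigma|\le C(1/n+\sqrt{\log N/N})$ with the required probability.

For $\widehat A(x)$, use the notations of Subsection \ref{proof_bias} with $H=H_0$. Let $D^z$ and $\check D$ be the variable $D$ computed from $X^z$ and $\check X^z$. Then $\check D$ does not depend on $z$ and is independent of $U^z$. The density of $\tau$ is within $1/m$ of the triangular density on $[1,3]$, whose square has integral $2/3$. Moreover $m\delta=1+O(\ell^2)$. Hence
\[
\E(\delta\check D^{\otimes2})=\Xi+O(\ell^2)\quad\text{with}\quad\Xi:=\tfrac23a(x)+2\Sigma.
\]
By (\ref{coupling}), $\|\sqrt\delta(D^z-\check D)\|_p\le C_pH_z$, while $\|\sqrt\delta\check D\|_p\le C_p$. Since $\omega_1(x)\le Cw(U-x)$, Lemma \ref{local} gives
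\[
|\E[\omega_1(x)(\delta D^{\otimes2}-\Xi)]|\le CH_0,\qquad
\|\omega_1(x)(1+\delta|D|^2)\|_p\le C_pH_0^{-d+d/p}.
\]
Also $\E(\omega_1(x))\ge c$. Indeed, one may restrict to $z\in Q$ with $|z-x|\le H_0$, for which $|U^z-z|\le C\ell$ with probability at least $1/2$. As after (\ref{moments}), the empirical means of $\omega_i(x)$ and of $\omega_i(x)(\delta(D^i_j)^{\otimes2}-\Xi)$ deviate from their expectations by at most $C\sqrt{\log N}\,N^{-1/(d+2)}$, with the required probability. This quantity tends to $0$ and is at most $CH_0^{1/2}$. The result follows, since the projection on $\mathcal S$ is a contraction. \qed

\subsection{Proof of Theorem \ref{upper}}
If $\mathcal H$ contains some $h<\ell$, then $H_0=\ell$. So, on the event of Proposition \ref{pilot}, Theorem \ref{fixed} applies to every $h\in\mathcal H$, conditionally on the first half of the sample. There are at most $CN^d\log N$ pairs $(x,h)$. Thus, with probability at least $1-C/N$, the bound of Theorem \ref{fixed} holds for all of them.

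On this event $\widehat B(h)\le Ch^\beta$, because $\mathfrak v$ is decreasing. For every $h\in\mathcal H$, by the definition of $\widehat h=\widehat h(x)$,
\[
|\widehat b_{\widehat h}(x)-\widehat b_h(x)|\le\widehat B(h\vee\widehat h)+2\mathfrak v(h\wedge\widehat h)\le2[\widehat B(h)+2\mathfrak v(h)].
\]
Since $b$ is Lipschitz and $\widehat b$ is bounded,
\[
\E(\|\widehat b-b\|_Q)\le C\min_{h\in\mathcal H}\{h^\beta+\mathfrak v(h)\}+C/N.
\]
Now $\mathfrak v(h)=C\Lambda_h(h_N/h)^{\beta+d/2}h^\beta$. Consider $h\ge\sqrt{2\kappa}\,h_{N,n}$ and put $u:=\ell/h_N$. If $u\le1$, then $\Lambda_h\le e^{1/2}$ and $h_N/h\le1$. If $u>1$, then $\Lambda_h\le(eu)^{1/2}$ and $h_N/h\le\sqrt{1+\log u}/u\le1$. In both cases, $\mathfrak v(h)\le Ch^\beta$.

Take the smallest such $h$ in $\mathcal H$. It is at most $C(h_{N,n}\vee h_{\min})$, and $N^{-1/(d+2)}\le h_N\le h_{N,n}$, which gives the result. If there is no such $h$, then $h_{N,n}\ge c$ and the bound is trivial. \qed

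\subsection{Proof of Theorem \ref{lower}}
Throughout this subsection, expectations are taken in the model $b=0$, where $X=X_0+W$. The vector $Y=(Y_1,\dots,Y_n)$ gathers the observations of one path, and $\mathbb P_b$ is its law under the drift $b$. By Girsanov's theorem,
\begin{equation}\label{girsanov}
\frac{d\mathbb P_b}{d\mathbb P_0}(Y)=\E(\mathcal E_1|Y),\qquad
\mathcal E_t:=\exp\Big(\int_0^tb(X_v)\cdot dW_v-\frac12\int_0^t|b(X_v)|^2dv\Big).
\end{equation}
Given $Y$, the process $X$ is Gaussian, with a deterministic covariance and independent coordinates. The first coordinates of $X$ and $W$ are denoted by $X^{(1)}$ and $W^{(1)}$. We use two lemmas, proved at the end of this subsection.

\begin{lemma}\label{waves}
For every $\xi\in\R^d$,
\[
\Big\|\E\Big(\int_0^1e^{\mathrm i\xi\cdot X_t}dW^{(1)}_t\Big|Y\Big)\Big\|_2^2\le C(e^{-c\ell^2|\xi|^2}+\ell^2).
\]
\end{lemma}

\begin{lemma}\label{charges}
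Consider finitely many times $s_j\in[0,1]$ and integers $k_j$ with $\sum_jk_j\ne0$. Assume that $X_0\sim\mathcal N(0,I)$, or that $X_0=x_0$ and $s_j\ge\ell^2$ for every $j$. Then
\[
\var\Big(\sum_jk_jX^{(1)}_{s_j}\Big|Y\Big)\ge\frac{\ell^2}{16}.
\]
\end{lemma}

\subsubsection{Steps of the proof}
Put $u:=\ell/h_N$, $h:=c_1h_{N,n}$ and $H:=h\vee\ell$, where $c_1\in(0,1)$ is a small constant. The first basis vector of $\R^d$ is denoted by $e_1$.

\medskip\noindent\textbf{Step 1.} Assume that $u^{2\beta+d}\le1/\ell$. Then $\ell^{2\beta+d+1}\le\log N/N$, so that $H\le N^{-c}$ with $c$ independent of $c_1$. Consider
\[
g(x):=c_2h^\beta e^{-|x|^2/(2H^2)}\cos(x_1/h)\quad\text{and}\quad b_z:=g(.-z)e_1.
\]
For a small constant $c_2$, independent of $c_1$, every $b_z$ belongs to $\mathcal B$. Write
\[
\mathcal E_1-1=\int_0^1g(X_t-z)dW_t^{(1)}+\int_0^1(\mathcal E_t-1)g(X_t-z)dW_t^{(1)}=:I_1(z)+I_2(z).
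\]
By (\ref{girsanov}),
\[
\chi^2(\mathbb P_{b_z},\mathbb P_0)\le2\|\E(I_1(z)|Y)\|_2^2+2\|I_2(z)\|_2^2.
\]
On the one hand, by the stochastic Fubini theorem, Plancherel's identity in $z$ and Lemma \ref{waves},
\begin{align*}
\int\|\E(I_1(z)|Y)\|_2^2dz&\le C\int|\mathcal Fg(\xi)|^2(e^{-c\ell^2|\xi|^2}+\ell^2)d\xi\\
&\le Ch^{2\beta}H^d(e^{-c\ell^2/h^2}+\ell^2).
\end{align*}
Indeed, the Fourier transform $\mathcal Fg$ is the sum of two Gaussian functions of width $1/H\le1/\ell$, centered at $\pm e_1/h$. On the other hand, $\|\mathcal E_t-1\|_k\le C_kh^\beta$ for every $k$. By It\^o's isometry, and by H\"older's and Jensen's inequalities with the exponent $p=d/(d-1/2)$,
\[
\int_Q\|I_2(z)\|_2^2dz\le Ch^{2\beta}\Big(\int|g|^{2p}\Big)^{1/p}\le Ch^{4\beta}H^{d-1/2}.
\]
Since $\beta\ge1$, it follows that
\[
\frac N{\log N}\int_Q\chi^2(\mathbb P_{b_z},\mathbb P_0)dz\le C\,\frac{h^{2\beta}H^d}{h_N^{2\beta+d}}\,(e^{-c\ell^2/h^2}+H).
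\]
If $u\le1$, then $h=c_1h_N$ and $H\le h_N$, so the right-hand side is at most $Cc_1^{2\beta}$. If $u>1$, it is at most $Cc_1^{2\beta}u^{2\beta+d}(u^{-c/c_1^2}+\ell)$, which is again at most $Cc_1^{2\beta}$ for $c_1$ small.

Average over the translates of a cubic lattice with mesh $4H$. This provides points $z_1,\dots,z_M\in Q$, at mutual distances at least $4H$, such that $\log M\ge c\log N$ and
\[
\frac1M\sum_{k=1}^M\mathrm{KL}(\mathbb P_{b_{z_k}}^{\otimes N},\mathbb P_0^{\otimes N})
\le\frac NM\sum_{k=1}^M\chi^2(\mathbb P_{b_{z_k}},\mathbb P_0)\le Cc_1^{2\beta}\log N\le\frac{\log M}{10}
\]
for $c_1$ small. The drifts $0,b_{z_1},\dots,b_{z_M}$ are at mutual distances at least $c_2h^\beta/2$ for $\|.\|_Q$. Fano's method \cite[Theorem 2.5]{T} gives the lower bound $ch^\beta$.

\medskip\noindent\textbf{Step 2.} Assume that $u^{2\beta+d}>1/\ell$. Then $u>1$ and $N/\log N=(u/\ell)^{2\beta+d}\le u^C$, so that
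\begin{equation}\label{largefreq}
\ell^2/h^2\ge c\,c_1^{-2}\log N.
\end{equation}
In case (1), take any $y\in Q$, $\chi:=1$ and $t_*:=0$. In case (2), take $y\in Q\setminus\{x_0\}$, a function $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $y$ and to $0$ near $x_0$, and $t_*:=\ell^2$. For $\vartheta\in\{0,\pi\}$, put
\[
G_\vartheta(x):=c_2h^{\beta+1}\chi(x)\sin\Big(\frac{x_1-y_1}h+\vartheta\Big),\quad
b_\vartheta:=\nabla G_\vartheta,\quad
V_\vartheta:=\frac12(\Delta G_\vartheta+|\nabla G_\vartheta|^2).
\]
For $c_2$ small, $b_0$ and $b_\pi$ belong to $\mathcal B_\nabla$, and $|b_0(y)-b_\pi(y)|=2c_2h^\beta$. By It\^o's formula, the model in which the drift $b_\vartheta$ is switched on at time $t_*$ has density
\[
\mathcal E^\vartheta:=\exp\Big(G_\vartheta(X_1)-G_\vartheta(X_{t_*})-\int_{t_*}^1V_\vartheta(X_t)dt\Big).
\]
In case (1) this is the true model. In case (2) the two models can be coupled so as to agree unless $x_0+W$ reaches the support of $\chi$ before $t_*$. They are thus within $Ce^{-c/\ell^2}$ in total variation.

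Both $G_\vartheta$ and $V_\vartheta$ have the form
\[
x\longmapsto\sum_{k=-2}^2e^{\mathrm ik(x_1/h+\vartheta)}\int e^{\mathrm i\xi\cdot x}\mathfrak m_k(d\xi),
\]
where the complex measures $\mathfrak m_k$ do not depend on $\vartheta$. Since $h^{\beta-1}\le1$, they satisfy $\int(1+|\xi|)^p|\mathfrak m_k|(d\xi)\le C_p$ for every $p$. In case (1) they are carried by $\xi=0$. Expanding the exponential as a power series gives
\[
\mathcal E^\vartheta=\int e^{\mathrm i\vartheta\sum_jk_j}\,e^{\mathrm i\Phi}\,d\mathfrak M,\qquad
\Phi:=\frac1h\sum_jk_jX^{(1)}_{s_j}+\sum_j\xi_j\cdot X_{s_j}.
\]
Here $\mathfrak M$ is a deterministic complex measure on the finite lists $(k_j,\xi_j,s_j)_j$ with $k_j\in\mathbb Z$ and $s_j\in[t_*,1]$. It does not depend on $\vartheta$, and
\begin{equation}\label{mass}
\int\prod_j(1+|\xi_j|)^pd|\mathfrak M|\le e^{C_p}.
\end{equation}
The lists with $\sum_jk_j=0$ cancel in $\mathcal E^0-\mathcal E^\pi$. For the other ones, we use
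\[
|\E(e^{\mathrm i\Phi}|Y)|=e^{-\var(\Phi|Y)/2}.
\]
Comparing $X_s$ with the mean of the $m_0$ nearest observations shows that each of its coordinates has conditional variance at most $C\ell^2$. So, by Lemma \ref{charges},
\[
\var(\Phi|Y)^{1/2}\ge\frac\ell{4h}-C\ell\sum_j|\xi_j|\ge\frac\ell{8h}
\qquad\text{whenever }\sum_j|\xi_j|\le\frac ch.
\]
The lists with $\sum_j|\xi_j|>c/h$ have mass zero in case (1), and mass at most $C_ph^p$ in case (2), by (\ref{mass}). Therefore,
\[
\|\mathbb P_{b_0}-\mathbb P_{b_\pi}\|_{\rm TV}\le Ce^{-\ell^2/(128h^2)}+C_p(h^p+e^{-c/\ell^2})\mathbf 1_{\text{case (2)}}.
\]
By (\ref{largefreq}), the first term is at most $CN^{-2}$ for $c_1$ small. In case (2), $h\le\ell\le N^{-1/(4\gamma)}$, so the second term is also at most $CN^{-2}$ for $p\ge8\gamma$. Thus $\|\mathbb P_{b_0}^{\otimes N}-\mathbb P_{b_\pi}^{\otimes N}\|_{\rm TV}\le C/N\le1/2$ for $N\ge N_0$. Le Cam's two-point bound \cite[Theorem 2.2]{T} concludes the proof. \qed

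\subsubsection{Proof of Lemma \ref{waves}}
Cut $[0,1]$ into $m_0$ consecutive intervals $T_0,\dots,T_{m_0-1}$ of equal length, and put $F_k:=\int_{T_k}e^{\mathrm i\xi\cdot X_t}dW_t^{(1)}$. These variables are orthogonal, and $\|F_k\|_2^2=1/m_0\le\ell^2$. It suffices to bound the conditional expectation of $\sum_{k\in\mathcal K}F_k$, where $\mathcal K$ is the set of indices $k\ge1$ in a given class modulo $3$.

For $k\in\mathcal K$, let $g_k$ be the continuous function on $[0,1]$ which equals $1$ on $T_k$, decreases linearly to $0$ across each adjacent interval, and vanishes elsewhere. The sets $\{g_k\ne0\}$ are disjoint. Put
\[
\zeta_k:=\frac{\int\dot g_kdW}{\int\dot g_k^2}\in\R^d,\qquad
X^\perp:=X-\sum_{k\in\mathcal K}\zeta_kg_k,\qquad \mathcal G:=\sigma(X^\perp,Y).
\]
The $\zeta_k$ are independent Gaussian vectors, independent of $X^\perp$. Given $\mathcal G$, they are still independent and Gaussian, with covariance $v_kI$, where
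\[
v_k^{-1}=\int\dot g_k^2+\sum_{j=1}^ng_k(t_j)^2\le2m_0+\frac{3n}{m_0}+1\le C\ell^{-2}.
\]
Since $g_k=1$ on $T_k$, $F_k$ is the product of $e^{\mathrm i\xi\cdot\zeta_k}$ and a functional of $X^\perp$. Hence $|\E(F_k|\mathcal G)|=e^{-v_k|\xi|^2/2}|F_k|$. For $k\ne k'$, by conditional independence,
\[
\E\big[\E(F_k|\mathcal G)\overline{\E(F_{k'}|\mathcal G)}\big]=\E(F_k\overline{F_{k'}})=0.
\]
Consequently,
\[
\Big\|\E\Big(\sum_{k\in\mathcal K}F_k\Big|Y\Big)\Big\|_2^2\le\sum_{k\in\mathcal K}\|\E(F_k|\mathcal G)\|_2^2\le e^{-c\ell^2|\xi|^2}.\qquad\qed
\]

\subsubsection{Proof of Lemma \ref{charges}}
The coordinates are independent, so we may assume that $d=1$. The conditional variance equals $\mathcal V:=\var(\sum_jk_jX_{s_j}-\sum_{i=1}^n\alpha_iY_i)$ for some real numbers $\alpha_i$. Put
\[
\mathbf k:=\sum_jk_j,\qquad \mathbf k(t):=\sum_{j:\,s_j>t}k_j,\qquad
A_i:=\sum_{i'>i}\alpha_{i'},\qquad \rho_i:=\operatorname{dist}(A_i,\mathbb Z).
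\]
Then
\begin{equation}\label{energy}
\mathcal V=\var(X_0)(\mathbf k-A_0)^2+\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}(\mathbf k(t)-A_i)^2dt+\sum_{i=1}^n\alpha_i^2.
\end{equation}
Suppose that $\mathcal V<\ell^2/16$. Then $|\alpha_i|<1/4$ for every $i$. Moreover, $|A_i|>1/2$ for some $i$. Otherwise, since $|\mathbf k|\ge1$, the first term of (\ref{energy}) would be at least $1/4$ in the first case, and the integral over $[0,\ell^2]$ would be at least $\ell^2/4$ in the second one.

As $A_n=0$ and the steps of $(A_i)$ are smaller than $1/4$, there is an index $i_0$ with $1/4\le|A_{i_0}|\le1/2$. Hence
\[
\frac1{16}\le\rho_{i_0}^2=\sum_{i=i_0}^{n-1}(\rho_i^2-\rho_{i+1}^2)
\le2\sum_{i=0}^{n-1}\rho_i|\alpha_{i+1}|
\le\sqrt n\sum_{i=0}^{n-1}\Big(\frac{\rho_i^2}n+\alpha_{i+1}^2\Big)\le\frac{\mathcal V}{\ell^2},
\]
where the last inequality holds because $\mathbf k(t)$ is an integer. This is a contradiction. \qed

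\subsection{Proof of Proposition \ref{sparse}}
In this proof the constants may depend on $n$. For $N$ large, Step 2 of the previous proof applies, and it only uses gradient drifts. This gives the lower bound.

For the upper bound, put $P:=P_{1/n}$, and let $p$ be the density of $X_{t_1}$. Then $\varpi(x,y):=p(x)P(x,y)$ is the density of $(X_{t_1},X_{t_2})$. For $b=\nabla G$ the diffusion is reversible, that is, $e^{2G(x)}P(x,y)=e^{2G(y)}P(y,x)$. Fixing $x\in Q$, we obtain
\begin{equation}\label{balance}
2b(y)=\nabla_y\log\varpi(x,y)-\nabla_y\log\varpi(y,x)+\nabla\log p(y).
\end{equation}
By (\ref{heat}), $p\ge c_0$ on $Q$ and $\varpi\ge c_0$ on $Q^2$, for some $c_0>0$ not depending on $b$. By Example (2), $p$ and $P(x,.)$ are uniformly bounded in $\mathcal C^{\beta+1}$. The same iteration for the backward equation, started from the bound on $\nabla_xP_t$, shows that $P(.,y)$ is too. Uniform $\mathcal C^{\beta+1}$ regularity in each variable implies joint regularity \cite[Section 2.5.13]{Tr}, so $\varpi$ is bounded in $\mathcal C^{\beta+1}(\R^{2d})$.

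Take $h:=2/\sqrt{\log N}$ and a function $\Psi$ on $\R^{2d}$ as in Section \ref{sec_NW}, and consider
\[
\widehat\varpi(z):=\frac1{(2\pi)^{2d}N}\sum_{i=1}^N\int e^{\mathrm i\xi\cdot((Y_1^i,Y_2^i)-z)}e^{|\xi|^2/2}\Psi(h\xi)d\xi.
\]
Its expectation is the convolution of $\varpi$ with a kernel of infinite order, so its bias in $C^1$ is at most $Ch^\beta$. Bounding the empirical characteristic function under the integral shows that its expected stochastic error in $C^1$ is at most $Ch^{-2d-1}N^{1/8-1/2}$. Estimate $p$ in the same way from the $Y_1^i$. Inserting these estimators in (\ref{balance}), with each denominator replaced by its maximum with $c_0$, gives a risk of order $h^\beta$. \qed

\end{document}
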